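\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\eps{\varepsilon}
\def\bA{{\mathbf A}}
\def\cO{{\mathcal O}}
\def\cL{{\mathcal L}}
\def\cR{{\mathcal R}}
\def\sP{{\mathscr P}}
\def\per{{\rm per}}
\def\Mt{\widetilde{\mathcal M}}
\def\jy{\langle y\rangle}
\newcommand{\wh}{\widehat}

\title{Approximate eigenfunctions for aperiodic crystals: a short proof}
\author{Claude}
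\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Schr\"odinger and Dirac operators of the form
\[
H_\eps=T(-i\nabla_x+\bA(x,\eps x))+V(x,\eps x),\qquad x\in\R^d,
\]
with potentials that are periodic in their first variable. Suppose that a group of Bloch bands meets at the energy $e_0$ and is described there by a homogeneous matrix symbol of degree $m\in\{1,2\}$. Meng proved that each Schwartz eigenfunction of the associated effective Hamiltonian, with eigenvalue $\mu$, yields an explicit approximate eigenfunction $\Theta_\eps$ of $H_\eps$, with residual $\cO(\eps^{m/2+1/4})$. We give a short proof of this theorem by a two-scale expansion in physical space, with no Bloch transform and no pseudodifferential calculus. Under the same hypotheses and for the same function, it gives
\[
\|\Theta_\eps\|_{L^2}=|\Omega|^{-1/2}+\cO(\eps^{1/2}),\qquad
\|(H_\eps-e_0-\eps^{m/2}\mu)\Theta_\eps\|_{L^2}=\cO(\eps^{m/2+1/2}),
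\]
where $\Omega$ is the unit cell. The exponent $m/2+1/2$ is optimal for this function.
\end{abstract}

\section{Introduction}

A crystal that is slowly strained, placed in a weak field, or stacked on a slightly mismatched copy of itself need not have a period. It still looks periodic near each point, and one would like to obtain some of its quantum states from this local structure.

Let $\mathbb L\subset\R^d$ be a lattice with a bounded fundamental cell $\Omega$. Let $\bA\in C^\infty(\R^d\times\R^d;\R^d)$ and $V\in C^\infty(\R^d\times\R^d;\R)$ be $\mathbb L$-periodic in the first variable. The model is
\begin{equation}\label{eq:H}
H_\eps:=T(D_x+\bA(x,\eps x))+V(x,\eps x),\qquad D_x:=-i\nabla_x,\quad 0<\eps\le1,
\end{equation}
acting on $\C^n$-valued functions, in one of two cases:
\begin{itemize}
\item the Schr\"odinger case, $T(\xi)=\xi_1^2+\dots+\xi_d^2$;
\item the Dirac case, $d=n=2$ and $T(\xi)=\sigma_1\xi_1+\sigma_2\xi_2+M\sigma_3$, with $M\in\R$ and $\sigma_j$ the Pauli matrices.
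\end{itemize}
We apply $H_\eps$ only to smooth compactly supported functions, so no growth condition on the potentials is needed. The local structure is encoded in the fiber operators
\begin{equation}\label{eq:h}
h(k,X):=T(D_x+k+\bA(x,X))+V(x,X),\qquad (k,X)\in\R^d\times\R^d,
\end{equation}
which act on $\mathbb L$-periodic functions.

\subsection{The main result and the idea of its proof}

Meng \cite[Theorem 3.3]{Meng} constructed approximate eigenfunctions of $H_\eps$ from the spectral data of $h$ near a single point $(k_0,X_0)$. His proof passes to the Bloch representation, where $H_\eps$ is a Weyl operator with an operator-valued symbol. It then uses the Moyal product, cutoffs in position and momentum, non-stationary phase and Poisson summation to compare $H_\eps$ with an intermediate effective operator \cite[Sections 4--6]{Meng}.

Theorem \ref{th:main} below is the same statement with a smaller error. Its proof rests on two observations.
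\begin{itemize}
\item On functions of $x$ and $y=\sqrt\eps(x-X_0/\eps)$, modulated by $e^{ik_0\cdot x}$, the chain rule turns $H_\eps$ into the differential operator $h(k_0+\sqrt\eps D_y,X_0+\sqrt\eps y)$. Taylor's formula expands this operator in powers of $\sqrt\eps$.
\item The spectral hypothesis identifies the Taylor polynomial of degree $m$ of the part of $h$ near $e_0$. This fact and the relation $[y_j,D_{y_j}]=i$ show that Meng's correctors cancel the expansion up to order $m$.
\end{itemize}
The error improves because the Taylor remainder is absorbed by the decay in $y$, instead of being bounded by its supremum over a window in phase space. The improvement carries over to the applications in \cite[Theorems 7.2, 8.2 and 9.2]{Meng}, which are special cases, and to almost flat bands (Section \ref{sec:flat}).

\subsection{Related literature}

The hypotheses, the effective Hamiltonian and the correctors are taken from \cite{Meng}. A possible improvement of the error, under stronger assumptions or with further correctors, is mentioned in \cite[Remark 3.4]{Meng}. Chen, Jiang, Meng and Zhang \cite{CJMZ} use the scalar case with $m=2$, quoting the error $\cO(\eps^{5/4})$. Our way of writing the approximate eigenfunction as the image of a profile is close to theirs. We know of no proof of the general theorem other than the one in \cite{Meng}.

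The method used here is the classical two-scale expansion \cite{BLP}, applied to slowly perturbed crystals by Guillot, Ralston and Trubowitz \cite{GRT}. The scale $\sqrt\eps$ is that of the harmonic approximation \cite{Simon} and of semiclassical Bloch wave packets \cite{CS,WLW}. Two works on a simple band are particularly close. Allaire and Palombaro \cite{AP} derive a homogenized Schr\"odinger equation with quadratic potential at a critical point of a band in $(k,X)$. Hoefer and Weinstein \cite{HW} solve a hierarchy of cell equations like ours to construct defect modes. For degenerate bands, Bal, Cazeaux, Massatt and Quinn \cite{BCMQ} carry out a multiscale expansion of tight-binding dynamics. The energy shift $\Mt$ that appears for $m=2$ is a matrix form of the Rammal--Wilkinson term \cite{RB,PST}. Our contribution is to show that this classical method proves the whole of Meng's theorem, including band crossings, in a few steps.

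\medskip
\noindent{\bf Organization of the paper.} Sections \ref{sec:notation} and \ref{sec:main} contain the notation and the statement. Section \ref{sec:cell} is the algebraic part of the proof. In Section \ref{sec:proof} we state the analytic part, Proposition \ref{prop:red}, and deduce the theorem. That proposition is proved in Section \ref{sec:red}. Section \ref{sec:flat} concerns almost flat bands.

\section{Fiber operators and notation}\label{sec:notation}

\noindent{\bf Fiber operators.} Let $L^2_\per$ be the space of locally square integrable $\mathbb L$-periodic functions with values in $\C^n$, with inner product $\int_\Omega u^*u'$. Let $r\in\{1,2\}$ be the degree of $T$. Each $h(k,X)$ is elliptic and self-adjoint on the periodic Sobolev space $H^r_\per$, and has compact resolvent. Fix $(k_0,X_0)$ and an eigenvalue $e_0$ of $h(k_0,X_0)$, of multiplicity $J$. Put
\[
z:=(k-k_0,X-X_0)\in\R^{2d},\qquad L(z):=h(k,X)-e_0 .
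\]

\medskip\noindent{\bf Projectors.} For small $z$, the operator $h(k,X)$ has exactly $J$ eigenvalues $E_1(z)\le\dots\le E_J(z)$ near $e_0$. Choose corresponding orthonormal eigenfunctions $\phi_j(z)$, with no continuity in $z$ required, and set
\[
Q(z):=1-\sum_{j=1}^J|\phi_j(z)\rangle\langle\phi_j(z)|,\qquad L^\bot(z):=L(z)Q(z)=Q(z)L(z)Q(z).
\]
The family $L(z)$ is smooth in $\mathcal B(H^r_\per,L^2_\per)$, and $1-Q(z)=\frac1{2\pi i}\oint(\zeta-L(z))^{-1}d\zeta$ on a small circle around $0$. Hence $1-Q(z)$ is smooth in $\mathcal B(L^2_\per,H^r_\per)$. For a smooth family $B(z)$, we denote by $B_j=B_j(z)$ the homogeneous term of degree $j$ in its Taylor series at $0$. In particular $B_0=B(0)$.

Let $w_j:=\phi_j(0)$, and define $W:\C^J\to L^2_\per$ by $Wc:=\sum_jc_jw_j$. Let $R$ be the inverse of $L_0$ on the range of $Q_0$, extended by zero on $\ker L_0$. Then
\begin{equation}\label{eq:basic}
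W^*W=1,\qquad WW^*=1-Q_0,\qquad L_0W=Q_0W=RW=0,\qquad L_0R=RL_0=Q_0 .
\end{equation}
By elliptic regularity, the $w_j$ are smooth and $R$ maps smooth functions to smooth functions.

\medskip\noindent{\bf Quantization.} Let $Z=(Z_1,\dots,Z_{2d}):=(D_y,y)$, where $y\in\R^d$ is a new variable. If $B$ is a polynomial in $z$ of degree at most two, $\wh B$ is obtained from it by the substitutions
\[
z_a\mapsto Z_a,\qquad z_az_b\mapsto\tfrac12(Z_aZ_b+Z_bZ_a).
\]
This is the Weyl rule. The coefficients of $B$ are matrices or operators in $x$, so they commute with $Z$.

\medskip\noindent{\bf Profiles.} Write $\jy:=(1+|y|^2)^{1/2}$. Let $\sP$ be the space of smooth functions $F(x,y)\in\C^n$ that are $\mathbb L$-periodic in $x$ and satisfy $\sup\jy^N|\partial_{x,y}^\alpha F|<\infty$ for all $N$ and $\alpha$. The operators $\wh{L_0},\wh{L_1},\wh{L_2}$ are differential operators whose coefficients are smooth and periodic in $x$ and polynomial in $y$. They therefore preserve $\sP$.

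Fix $s\in(\frac12,1]$ and $\chi\in C^\infty(\R^d;[0,1])$ with $\chi(y)=1$ for $|y|\le1$ and $\chi(y)=0$ for $|y|\ge2$. With $\delta:=\sqrt\eps$ and $x_\eps:=X_0/\eps$, each $F\in\sP$ defines the smooth compactly supported function
\begin{equation}\label{eq:Phi}
\Phi_\eps(F)(x):=\delta^{d/2}\,\chi\big(\eps^s(x-x_\eps)\big)\,e^{ik_0\cdot(x-x_\eps)}\,F\big(x,\delta(x-x_\eps)\big).
\end{equation}
Implied constants never depend on $\eps$, and $\|\cdot\|$ without a subscript is the norm of $L^2(\R^d)$.

\section{Spectral assumptions and main result}\label{sec:main}

Let $m\in\{1,2\}$. The first assumption is \cite[Assumption 3.1]{Meng}.

\begin{assumption}[Local band structure]\label{ass:band}
There is a Hermitian $J\times J$ matrix polynomial $f(z)$, homogeneous of degree $m$, with eigenvalues $\lambda_j(z)$ and a corresponding orthonormal eigenbasis $\alpha_j(z)$ of $\C^J$, such that as $z\to0$,
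\[
E_j(z)=e_0+\lambda_j(z)+\cO(|z|^{m+1}),\qquad \|\phi_j(z)-W\alpha_j(z)\|_{L^2_\per}=\cO(|z|),\qquad 1\le j\le J.
\]
\end{assumption}

Define the $J\times J$ matrices
\begin{equation}\label{eq:M}
\Gamma_{ab}:=W^*\,\partial_{z_a}Q(0)\,L_0\,\partial_{z_b}Q(0)\,W,\qquad
\Mt:=\frac1{2i}\sum_{j=1}^d\big(\Gamma_{d+j,j}-\Gamma_{j,d+j}\big).
\end{equation}
The effective Hamiltonian is $\mathfrak h:=\wh f$ if $m=1$, and $\mathfrak h:=\wh f+\Mt$ if $m=2$.

\begin{assumption}[Effective eigenpair]\label{ass:pair}
The Schwartz function $v\in\mathcal S(\R^d;\C^J)$ and the number $\mu\in\R$ satisfy $\mathfrak hv=\mu v$ and $\|v\|=1$.
\end{assumption}

The leading profile and the correctors are
\begin{equation}\label{eq:U}
U_0:=Wv,\qquad U_1:=-Q_0\wh{Q_1}U_0,\qquad U_2:=-R\big(\wh{L_2^\bot}U_0+\wh{L_1}U_1\big),
\end{equation}
the last being used only for $m=2$. Each is a finite sum of products $u(x)g(y)$ with $u\in H^r_\per$ and $g\in\mathcal S(\R^d)$. Proposition \ref{prop:cell} will show that they belong to $\sP$.

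\begin{theorem}\label{th:main}
Under Assumptions \ref{ass:band} and \ref{ass:pair}, the function $\Theta_\eps:=\sum_{j=0}^m\eps^{j/2}\Phi_\eps(U_j)$ satisfies
\[
\big\|(H_\eps-e_0-\eps^{m/2}\mu)\Theta_\eps\big\|=\cO\big(\eps^{\frac m2+\frac12}\big),\qquad
\|\Theta_\eps\|=|\Omega|^{-1/2}+\cO(\sqrt\eps).
\]
\end{theorem}

\begin{remark}[Comparison with \cite{Meng}]
Our $L$, $Q$, $L^\bot$, $\wh f$, $\wh{L_1}$ and $\wh{L_2^\bot}$ are written $h_e$, $P^\bot$, $h_e^\bot$, $\mathcal F^{-1}{\rm Op}_1(f_m^{\rm eff})\mathcal F$, $\mathfrak h^{(1)}_{22}$ and $\mathfrak h^{(2)}$ in \cite[Section 3]{Meng}, and $\Mt$ is the same matrix. If a tensor $\vec u\otimes\vec v$ is read as the function $\vec u^{\,T}(x)\vec v(y)$, then $U_j$ is the corrector $U^{(j)}(\vec w\otimes\vec v_*)$ defined there. For $s=\frac12+\frac1{16d(m+3)}$, which is the exponent $s_1$ of \cite{Meng}, $\Theta_\eps$ is thus exactly the function in \cite[Theorem 3.3]{Meng}. Finally, \cite[Assumption 3.2]{Meng} consists of our Assumption \ref{ass:pair} and a tail bound that we do not use. So Theorem \ref{th:main} contains Meng's theorem.
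\end{remark}

\section{Effective Hamiltonian and cell equations}\label{sec:cell}

Assumption \ref{ass:band} is used only through the following lemma.

\begin{lemma}\label{lem:taylor}
We have $L_j=L_j^\bot$ for $j<m$, and $L_m=L_m^\bot+WfW^*$.
\end{lemma}

\begin{proof}
The homogeneity of $f$ gives $\lambda_j(z)=\cO(|z|^m)$. Hence, in operator norm,
\[
L-L^\bot=\sum_{j=1}^J(E_j-e_0)|\phi_j\rangle\langle\phi_j|
=\sum_{j=1}^J\lambda_jW\alpha_j\alpha_j^*W^*+\cO(|z|^{m+1})
=WfW^*+\cO(|z|^{m+1}).
\]
The left side is smooth in $z$, so we may compare Taylor coefficients.
\end{proof}

Since $Q(z)W=Q_1(z)W+\cO(|z|^2)$ in $H^r_\per$, the formulas $L^\bot=LQ$ and $L^\bot=QLQ$ also give
\begin{equation}\label{eq:leibniz}
L_1^\bot W=L_0Q_1W,\qquad W^*L_2^\bot W=W^*Q_1L_0Q_1W=\sum_{a,b}\Gamma_{ab}z_az_b .
\end{equation}

\begin{proposition}[Cell equations]\label{prop:cell}
The profiles $U_0,\dots,U_m$ belong to $\sP$ and satisfy
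\begin{equation}\label{eq:cell}
\sum_{l=0}^j\wh{L_l}\,U_{j-l}=\begin{cases}0,&0\le j<m,\\ \mu U_0,&j=m.\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
The equation for $j=0$ follows from $L_0W=0$. By \eqref{eq:leibniz} and $L_0Q_0=L_0$,
\begin{equation}\label{eq:first}
L_0U_1=-L_0\wh{Q_1}Wv=-\wh{L_1^\bot}U_0 .
\end{equation}

\noindent{\bf Case $m=1$.} Lemma \ref{lem:taylor} and \eqref{eq:first} give $L_0U_1+\wh{L_1}U_0=W\wh fv=\mu U_0$.

\smallskip\noindent{\bf Case $m=2$.} Now $L_1=L_1^\bot$, so \eqref{eq:first} is the equation for $j=1$. Put $G:=\wh{L_2^\bot}U_0+\wh{L_1}U_1$, so that $L_0U_2=-Q_0G$. By Lemma \ref{lem:taylor} and \eqref{eq:basic},
\[
L_0U_2+\wh{L_1}U_1+\wh{L_2}U_0=(1-Q_0)G+W\wh fv=W\big(W^*G+\wh fv\big).
\]
It suffices to show that $W^*G=\Mt v$. The operators $L_0$, $L_1(z)$ and $Q_1(z)$ are symmetric, so the identity $L_1W=L_0Q_1W$ from \eqref{eq:leibniz} implies $W^*L_1=W^*Q_1L_0$ on $H^r_\per$. Together with \eqref{eq:first}, this yields
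\[
W^*\wh{L_1}U_1=-W^*\wh{Q_1}L_0\wh{Q_1}Wv=-\sum_{a,b}\Gamma_{ab}Z_aZ_bv .
\]
The second identity in \eqref{eq:leibniz} gives $W^*\wh{L_2^\bot}U_0=\frac12\sum_{a,b}\Gamma_{ab}(Z_aZ_b+Z_bZ_a)v$. Adding the two,
\[
W^*G=\frac12\sum_{a,b}\Gamma_{ab}[Z_b,Z_a]v=\Mt v,
\]
because the only nonzero commutators are $[Z_{d+j},Z_j]=-[Z_j,Z_{d+j}]=i$.

\smallskip\noindent{\bf Regularity.} For $1\le j\le m$ we have $Q_0U_j=U_j$, so applying $R$ to \eqref{eq:cell} gives $U_j=-R\sum_{l=1}^j\wh{L_l}U_{j-l}$. By induction, each $U_j$ is a finite sum of products of a smooth periodic function and a Schwartz function.
\end{proof}

\section{From the cell equations to approximate eigenfunctions}\label{sec:proof}

The following estimates do not use Assumptions \ref{ass:band} and \ref{ass:pair}. They are proved in Section \ref{sec:red}.

\begin{proposition}[Two-scale reduction]\label{prop:red}
For every $F\in\sP$ and $m\in\{1,2\}$,
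\begin{gather}
\Big\|(H_\eps-e_0)\Phi_\eps(F)-\sum_{l=0}^m\delta^l\Phi_\eps\big(\wh{L_l}F\big)\Big\|=\cO(\delta^{m+1}),\label{eq:red}\\
\|\Phi_\eps(F)\|^2=\frac1{|\Omega|}\int_{\Omega\times\R^d}|F(x,y)|^2\,dx\,dy+\cO(\delta).\label{eq:norm}
\end{gather}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}]
Apply \eqref{eq:red} to each $U_j$. Up to an error $\cO(\delta^{m+1})$ in $L^2$,
\[
(H_\eps-e_0-\delta^m\mu)\Theta_\eps=\sum_{j,l=0}^m\delta^{j+l}\Phi_\eps\big(\wh{L_l}U_j\big)-\mu\sum_{j=0}^m\delta^{m+j}\Phi_\eps(U_j).
\]
The terms of order $\delta^0,\dots,\delta^m$ cancel by \eqref{eq:cell}. The others are $\cO(\delta^{m+1})$ by \eqref{eq:norm}. Since $W$ is an isometry, $\int_{\Omega\times\R^d}|U_0|^2=\|v\|^2=1$, and \eqref{eq:norm} gives $\|\Theta_\eps\|=\|\Phi_\eps(U_0)\|+\cO(\delta)=|\Omega|^{-1/2}+\cO(\delta)$.
\end{proof}

\begin{remark}[Optimality of the exponent]
Add to $V$ a function $\psi\in C_c^\infty(\R^d;\R)$ of $X$ alone, equal to $(X_1-X_{0,1})^{m+1}$ for $|X-X_0|\le2$. This shifts $L(z)$ by a scalar of size $\cO(|z|^{m+1})$, so both assumptions still hold, with the same $\mathfrak h$ and the same $\Theta_\eps$. The residual changes by
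\[
\psi(\eps x)\Theta_\eps=\delta^{m+1}\sum_{j=0}^m\delta^j\Phi_\eps\big(y_1^{m+1}U_j\big).
\]
By \eqref{eq:norm}, this has norm $\delta^{m+1}\big(|\Omega|^{-1/2}\|y_1^{m+1}v\|+\cO(\delta)\big)$, and $\|y_1^{m+1}v\|>0$. Thus the residuals for $V$ and $V+\psi$ cannot both be $o(\eps^{(m+1)/2})$.
\end{remark}

\section{Proof of Proposition \ref{prop:red}}\label{sec:red}

\noindent{\bf Step 1. The chain rule.} Write $\Phi_\eps(F)=S_\eps(\chi_\eps F)$, where $\chi_\eps(y):=\chi(\delta^{2s-1}y)$ and
\[
(S_\eps G)(x):=\delta^{d/2}e^{ik_0\cdot(x-x_\eps)}G\big(x,\delta(x-x_\eps)\big).
\]
Since $\jy^{-d}$ is square integrable, a change of variables gives
\begin{equation}\label{eq:sup}
\|S_\eps G\|\le C\sup_{x,y}\jy^d|G(x,y)| .
\end{equation}
For $y=\delta(x-x_\eps)$ we have $\eps x=X_0+\delta y$. The chain rule therefore gives $(H_\eps-e_0)S_\eps=S_\eps\cL_\delta$, with
\[
\cL_\delta:=T\big(D_x+k_0+\delta D_y+\bA(x,X_0+\delta y)\big)+V(x,X_0+\delta y)-e_0 .
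\]

\medskip\noindent{\bf Step 2. Taylor's formula.} Write $z=(\kappa,Y)$. In the Dirac case,
\[
L(\kappa,Y)=L(0,Y)+\sigma_1\kappa_1+\sigma_2\kappa_2,\qquad
\cL_\delta=L(0,\delta y)+\delta(\sigma_1D_{y_1}+\sigma_2D_{y_2}).
\]
In the Schr\"odinger case, with $\Pi(Y):=D_x+k_0+\bA(x,X_0+Y)$,
\[
L(\kappa,Y)=L(0,Y)+2\kappa\cdot\Pi(Y)+|\kappa|^2,\qquad
\cL_\delta=L(0,\delta y)+\delta\big(D_y\cdot\Pi(\delta y)+\Pi(\delta y)\cdot D_y\big)-\delta^2\Delta_y .
\]
In both cases $\cL_\delta$ is obtained by substituting $\delta Z$ for $z$, with the mixed term in symmetric order. So for $l\le2$, the coefficient of $\delta^l$ in the Taylor expansion of $\cL_\delta$ is $\wh{L_l}$.

As a differential operator in $(x,y)$, $\cL_\delta$ has order at most two. Its coefficients are finite sums of terms $\delta^pc(x,X_0+\delta y)$, with $p\in\{0,1,2\}$ and $c$ smooth and periodic in $x$. If $|\delta y|\le2$, the $(m+1)$-th derivative of $t\mapsto t^pc(x,X_0+ty)$ is $\cO(\jy^{m+1})$ on $[0,\delta]$. Hence
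\[
\cR_\delta:=\cL_\delta-\sum_{l=0}^m\delta^l\wh{L_l}
\]
is a differential operator of order at most two whose coefficients are $\cO(\delta^{m+1}\jy^{m+1})$ on $\{|\delta y|\le2\}$.

\medskip\noindent{\bf Step 3. The cutoff.} The function to be estimated in \eqref{eq:red} is the image under $S_\eps$ of
\[
\cR_\delta(\chi_\eps F)+\sum_{l=0}^m\delta^l\big[\wh{L_l},\chi_\eps\big]F .
\]
Since $\frac12<s\le1$, the derivatives of $\chi_\eps$ are bounded uniformly in $\eps$, and $|\delta y|\le2$ on its support. By Step 2 and the decay of $F$, the first term is $\cO(\delta^{m+1}\jy^{-d})$. Each commutator term is $\cO(\jy^{-d-N})$ for every $N$ and vanishes for $|y|<\delta^{1-2s}$. It is therefore $\cO(\delta^{N(2s-1)}\jy^{-d})$ for every $N$. Now \eqref{eq:sup} proves \eqref{eq:red}.

The same argument applied to $(1-\chi_\eps)F$ shows that $\|\Phi_\eps(F)-S_\eps F\|=\cO(\delta)$. By \eqref{eq:sup}, $\|S_\eps F\|$ is bounded, so it is enough to prove \eqref{eq:norm} for $S_\eps F$.

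\medskip\noindent{\bf Step 4. The norm.} We average over shifts, a standard device in homogenization (see \cite{ZP}). Let $\rho:=|F|^2$. For any $t\in\Omega$, the substitution $x=x_\eps+y/\delta+t$ gives
\[
\|S_\eps F\|^2=\int_{\R^d}\rho\big(x_\eps+y/\delta+t,\,y+\delta t\big)\,dy
=\int_{\R^d}\rho\big(x_\eps+y/\delta+t,\,y\big)\,dy+\cO(\delta).
\]
The error is uniform in $t$, because $\Omega$ is bounded and $\sup_x|\nabla_y\rho(x,y)|$ decays rapidly in $y$. Averaging over $t\in\Omega$ and using the periodicity of $\rho$ in its first variable, we obtain \eqref{eq:norm}. \qed

\section{Application: almost flat bands}\label{sec:flat}

Suppose that $\bA$ and $V$ are also $\mathbb L$-periodic in $X$, and let $\eps=p/q$ with positive integers $p,q$. Then $H_\eps$ is $q\mathbb L$-periodic. Its Bloch fibers are the operators $h_q(k):=e^{-ik\cdot x}H_\eps e^{ik\cdot x}$ on $q\mathbb L$-periodic functions. The periodization argument of \cite[Theorem 10.2]{Meng} now gives a better exponent.

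\begin{corollary}
Under Assumptions \ref{ass:band} and \ref{ass:pair}, as $\eps=p/q\to0$,
\[
\sup_{k\in\R^d}{\rm dist}\big(e_0+\eps^{m/2}\mu,\ \sigma(h_q(k))\big)=\cO\big(\eps^{\frac m2+\frac12}\big).
\]
\end{corollary}

\begin{proof}
Take $s=3/4$. The support of $\Theta_\eps$ has diameter at most $4\eps^{-3/4}$, while $q\ge\eps^{-1}$. For small $\eps$, the terms of
\[
\Psi_k(x):=\sum_{\ell\in q\mathbb L}e^{-ik\cdot(x+\ell)}\Theta_\eps(x+\ell)
\]
therefore have disjoint supports. With $E:=e_0+\eps^{m/2}\mu$, it follows that $\|\Psi_k\|_{L^2(q\Omega)}=\|\Theta_\eps\|$ and $\|(h_q(k)-E)\Psi_k\|_{L^2(q\Omega)}=\|(H_\eps-E)\Theta_\eps\|$ for every $k$. The claim follows from Theorem \ref{th:main} and the spectral theorem for $h_q(k)$.
\end{proof}

\end{document}
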